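# Model-free extraction of the pairing gap from projected rf spectra of the Fermi Hubbard model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the pairing gap of the 3D attractive Fermi Hubbard model can be extracted from line-of-sight-integrated rf spectra with no assumption about the self-energy. If the out-coupled atoms receive a variable momentum kick before band mapping, one fixed camera along a face diagonal determines the full 3D occupied spectral function through a closed formula. The formula is exact at every coupling, filling and temperature, and we bound its counting error. For ordinary $k_z$-integrated spectra, cubic symmetry gives the exact mean and variance of the hole energy at each detuning. This extends the recently proposed van Hove relations from four detunings to all, and yields two-sided bounds on the in-gap weight. We also prove that $k_z$-integrated spectra, van Hove positions included, cannot in general fix the gap without a model.

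## I. Introduction

Fermi gases in optical lattices realize the Hubbard model with tunable parameters [1]. With attractive interactions they give access to the BCS-BEC crossover and its pseudogap, where different many-body approximations predict different pairing gaps [2]. A measurement can decide among these approximations only if its analysis presupposes none of them.

The natural probe is radio-frequency (rf) spectroscopy [3]. Its momentum-resolved form gives the occupied spectral function. In a continuum gas, isotropy allows the line-of-sight integration to be undone [4,5], and in a single 2D layer there is no such integration [6]. A 3D lattice has neither advantage. The camera adds up atoms of different band energies, so a given detuning no longer corresponds to one hole energy.

Li *et al.* [7] recently proposed using the four van Hove singularities (vHSs) to bypass this problem. For a BCS-like Green's function with gap parameter $\Delta_0$, the vHS detunings $\nu_i$ and band energies $\epsilon_i$ obey

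$$\Delta_0^2=\nu_i(\nu_i-2\epsilon_i+2\mu),\tag{1}$$

with diagonal self-energy shifts neglected or absorbed. Two resolved singularities then give $\Delta_0$ and $\mu$. Those authors leave open what happens beyond this form of the Green's function, while suggesting that the relations are independent of the many-body framework. The question matters, since continuum calculations show that finite-momentum pairs broaden the spectra considerably [8].

In this work, we remove the assumption on the Green's function. Section II derives an exact inversion of projected rf spectra, which needs one extra experimental step. Section III determines what can and cannot be learned without that step, and recovers Eq. (1) as a special case. All results are analytical.

The experimental ingredients are established. Forces shift quasimomenta [9], band-mapped clouds have been imaged along a face diagonal [10], and atoms have been pushed away from the zone boundary before band mapping [11]. Here the boundary is instead swept through the distribution as a knife edge. Unlike the momentum transfer in Raman spectroscopy [12], the kick comes after the excitation. We also draw on symmetry-assisted tomography [13], current-status estimation in statistics [14], the "ghosts" of discrete tomography [15], and positivity bounds on spectral densities [16]. To our knowledge, the resulting inversion formulas and bounds for lattice rf spectra are new.

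## II. Theoretical Formalism

### A. Model and exact rf response

We consider the homogeneous Hubbard model on the simple cubic lattice,

$$H=\sum_{\mathbf k\sigma}\epsilon_{\mathbf k}c^\dagger_{\mathbf k\sigma}c_{\mathbf k\sigma}+U\sum_j n_{j\uparrow}n_{j\downarrow},$$

with $U<0$, $\epsilon_{\mathbf k}=e_x+e_y+e_z$ and $e_i=2t(1-\cos k_i)$. The gas is spin balanced, with density $n$, inverse temperature $\beta$ and physical chemical potential $\mu$.

As in Refs. [6,7], a weak rf pulse transfers atoms to an empty, noninteracting state with the same dispersion. In terms of eigenstates $|a\rangle$ of $H$ with thermal weights $\varrho_a$, the golden rule gives

$$I(\mathbf k,\nu)=\sum_{ab}\varrho_a|\langle b|c_{\mathbf k\downarrow}|a\rangle|^2\,\delta(\nu-\epsilon_{\mathbf k}-E_b+E_a)=\frac{A(\mathbf k,\omega)f(\omega)}{2\pi},\tag{2}$$

where $f$ is the Fermi function and

$$\omega=\epsilon_{\mathbf k}-\mu-\nu .\tag{3}$$

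No approximation is made to the spectral function $A$. Since $I\ge0$ and its total weight is $n/2$, the ratio $2I/n$ is a probability distribution for $(\mathbf k,\nu)$. Averages over it are written $\langle\cdots\rangle$.

### B. Occupied density of states and pairing gap

The distribution $N(\omega)$ of the variable (3) is the normalized occupied density of states. The weight lying above $-\delta$ is

$$W(\delta)=\mathrm{Prob}(\omega>-\delta).$$

At $T=0$, the pairing gap is the lowest cost of removing one fermion,

$$\Delta=\sup\{\delta:\ W(\delta)=0\}.\tag{4}$$

In BCS theory this equals $\Delta_0$ when $\mu$ lies inside the band. With finite data one measures the edge $\Delta_\eta=\sup\{\delta:W(\delta)\le\eta\}$, which decreases to $\Delta$ as $\eta\to0$. At $T>0$ there is in general no sharp edge, and the pseudogap is the depression in $N(\omega)/f(\omega)$. In either case the task is to determine $W$.

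Finite rf resolution convolves $I$ in $\nu$ at fixed $\mathbf k$. The inversion formulas and the bounds on $W$ below then apply to the equally convolved spectrum. Statements about sharp lines and edges refer to the unconvolved one.

### C. Band mapping and the inversion formula

After the rf pulse, let a uniform force along $y$ act on the out-coupled atoms, weakly enough to keep them in the lowest band. It shifts every $k_y$ by the same amount $p$. The lattice is then ramped down, and each atom leaves with a momentum $\mathbf P$.

The lattice potential is periodic and separable. Each component of $\mathbf P$ therefore equals the corresponding quasimomentum modulo $2\pi$, and its distribution depends on that component alone. Let $S(k)$ be the mean released momentum for quasimomentum $k$. For ideal band mapping, $S$ is the $2\pi$-periodic sawtooth with $S(k)=k$ for $|k|<\pi$, so that

$$S'(k)=1-2\pi\delta(k-\pi).\tag{5}$$

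A camera looking along $(0,1,-1)$ records $P_x$ and $\kappa=P_y+P_z$. Modulo $2\pi$, these give $k_x$ and $K=\kappa-p=k_y+k_z$. The atom is thereby placed on the closed line

$$\mathbf k(u)=(k_x,\,u,\,K-u),\qquad u\in[-\pi,\pi).$$

For ideal band mapping, this line appears in two pixels whose $\kappa$ values differ by $2\pi$. Adding the pixels of one line, first with weight 1 and then with weight $\kappa$, gives two measured signals,

$$J_0(k_x,K,\nu)=\int\frac{du}{2\pi}\,I(\mathbf k(u),\nu),\tag{6}$$

$$J_1(k_x,K,\nu;p)=\int\frac{du}{2\pi}\,I(\mathbf k(u),\nu)\,\big[S(u+p)+S(K-u)\big].\tag{7}$$

Only the first term in the bracket depends on $p$. Differentiating at fixed $k_x$ and $K$ and using Eq. (5), we obtain

$$\boxed{\,I\big((k_x,\ \pi-p,\ K+p-\pi),\,\nu\big)=J_0-\frac{\partial J_1}{\partial p}\,}\tag{8}$$

If $I$ contains $\delta$ functions, this holds in the sense of distributions.

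Equation (8) is our central result. As $k_x$, $K$ and $p$ vary, the momentum on the left covers the whole Brillouin zone. Equation (2) then gives $A(\mathbf k,\omega)f(\omega)$ everywhere, and with it $W$ and $\Delta$. The derivation needs no quasiparticles, no singularities and no symmetry of the many-body state. Physically, raising $p$ by $dp$ carries the atoms at $k_y=\pi-p$ across the zone boundary. They jump from one pixel to the other, and the jump counts them.

### D. Edge broadening and counting noise

Real band mapping blurs the zone boundary. For an arbitrary ramp, define the edge function $w$ by

$$S'(k)=1-2\pi w(k-\pi).$$

Since $S$ is periodic, $w$ has unit integral over a period. The same differentiation now gives

$$J_0-\partial_pJ_1=\int ds\,w(s)\,I\big(\mathbf k(\pi-p+s),\nu\big).\tag{9}$$

An imperfect ramp thus acts only as a resolution function along the line of sight. It is a single-particle property and can be calibrated by releasing a filled band. Every Fourier harmonic at which $w$ does not vanish can be restored by division.

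Noisy data need not be differentiated. Scan $\nu$ uniformly, and draw $p$ uniformly from $[0,2\pi)$. For a Lipschitz test function $\psi(\omega)$, each detected atom defines the known periodic function

$$g(u)=\psi(\epsilon_{\mathbf k(u)}-\mu-\nu),$$

with line average $\bar g$. Assign to that atom the score

$$\Phi=\bar g-\kappa\,g'(\pi-p).\tag{10}$$

For an atom of true quasimomentum $\mathbf k$, the mean of $\kappa$ at given $p$ is $S(k_y+p)+S(k_z)$. Averaging over $p$ and integrating by parts gives

$$\mathbb E[\Phi\,|\,\mathbf k,\nu]=\bar g-\int\frac{dp}{2\pi}\,S'(k_y+p)\,g(\pi-p)=\int ds\,w(s)\,g(k_y-s).\tag{11}$$

For ideal band mapping this is $g(k_y)=\psi(\omega)$. Hence $\Phi$ is an unbiased estimator of $\langle\psi(\omega)\rangle$, although the $\omega$ of an individual atom is never observed.

To locate the gap, let $\psi$ rise linearly from 0 at $\omega=-\delta-\Gamma$ to 1 at $\omega=-\delta$, and be constant outside this interval. Suppose that the edge is blurred over a half-width $\gamma$, meaning that $w\ge0$ vanishes for $|s|>\gamma$ and that $|P_y|,|P_z|\le\pi+\gamma$. Along the line,

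$$\epsilon_{\mathbf k(u)}=c-r\cos(u-K/2),\qquad c=6t-2t\cos k_x,\quad r=4t\cos(K/2),\tag{12}$$

where we take $|K|\le\pi$. The slope of $\epsilon$ in $u$ is at most $4t$, so Eq. (11) implies

$$W(\delta-4t\gamma)\ \le\ \mathbb E\,\Phi\ \le\ W(\delta+\Gamma+4t\gamma).\tag{13}$$

To bound the noise, note that $|g'|\le4t/\Gamma$. Also $\int|g'|\,du\le2$, because Eq. (12) consists of two monotonic arcs. Together with $|\kappa|\le2(\pi+\gamma)$, this gives

$$\mathbb E\big[\kappa^2g'(\pi-p)^2\big]\le4(\pi+\gamma)^2\,\frac{1}{2\pi}\,\frac{8t}{\Gamma}.$$

Since $0\le\bar g\le1$, its standard deviation is at most $1/2$. The mean score of $M$ independent detections therefore has

$$\text{standard error}\ \le\ \frac{1}{\sqrt M}\left[\frac12+4\Big(1+\frac\gamma\pi\Big)\sqrt{\frac{\pi t}{\Gamma}}\,\right].\tag{14}$$

This bound is independent of $U$, $n$, $T$ and the line shape. For a sharp zone edge, $\Gamma=t/2$ and $M=10^6$, it is below $0.011$.

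## III. Results and Discussion

We now turn to spectra taken without a kick. Throughout this section the state is assumed to have cubic symmetry, as the Gibbs state does.

### A. $k_z$-integrated spectra: a marker at every detuning

The rf transition conserves momentum, so $I(\mathbf k,\nu)$ has cubic symmetry at each fixed $\nu$. Let $\langle\cdots\rangle_\nu$ denote the average at that detuning. Then $\langle e_z\rangle_\nu=\langle e_x\rangle_\nu$, $\langle e_z^2\rangle_\nu=\langle e_x^2\rangle_\nu$ and $\langle e_xe_z\rangle_\nu=\langle e_ye_z\rangle_\nu=\langle e_xe_y\rangle_\nu$. The unobserved component drops out of the first two moments of the band energy:

$$\bar\epsilon(\nu)=\tfrac32\langle e_x+e_y\rangle_\nu,\qquad
\sigma^2(\nu)=\tfrac32\langle e_x^2+e_y^2\rangle_\nu+6\langle e_xe_y\rangle_\nu-\bar\epsilon^{\,2}.\tag{15}$$

The right-hand sides are averages over the $k_z$-integrated image used in Ref. [7]. By Eq. (3), $\omega$ has exact mean $\bar\omega(\nu)=\bar\epsilon-\mu-\nu$ and exact variance $\sigma^2(\nu)$.

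For the sharp BCS-like spectrum, in the conventions of Eq. (1), both branches satisfy $\omega^2=(\epsilon-\mu)^2+\Delta_0^2$. Inserting Eq. (3) fixes a single $\epsilon$ for each $\nu$. Thus $\sigma=0$ and

$$\Delta_0^2=\nu\,\big[\nu-2\bar\epsilon(\nu)+2\mu\big]\tag{16}$$

at every detuning that carries signal. Equation (1) is Eq. (16) at four particular points. No singularity has to be resolved, and a measured $\sigma>0$ reveals a departure from the sharp BCS form.

The same two moments constrain the exact spectrum. At $T=0$ every transition has $\omega\le-\Delta$, so

$$\Delta\le\inf_\nu\,[-\bar\omega(\nu)],\tag{17}$$

with equality if $\sigma$ vanishes identically.

At any temperature, set $d=\bar\omega+\delta$ and $\Lambda=\sigma^2/(\sigma^2+d^2)$, with $\Lambda=0$ if $\sigma=0$. For $d\neq0$, consider the nonnegative function

$$\left[1-\frac{d\,(\omega+\delta)}{\sigma^2+d^2}\right]^2 .$$

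Its mean is $\Lambda$, and it is at least 1 at $\omega=-\delta$ and on the side of $-\delta$ opposite to $\bar\omega$. That side therefore has probability at most $\Lambda$, which is Cantelli's inequality. The case $d=0$ is trivial. Integrating with the normalized momentum-integrated spectrum $\rho(\nu)$ gives

$$W_-(\delta)\le W(\delta)\le W_-(\delta)+\int d\nu\,\rho\,\Lambda,\qquad
W_-(\delta)=\int_{d>0}d\nu\,\rho\,(1-\Lambda).\tag{18}$$

Both bounds are measured quantities, and their crossings with $\eta$ enclose $\Delta_\eta$. They coincide whenever each detuning selects one band energy, whatever the dispersion. For broad spectra they remain valid but can be far apart.

### B. Limits of vHS analysis

Equation (1) is sensitive to small departures from the BCS form. At half filling and $T=0$, in the conventions of Eq. (1), take a sharp hole branch

$$\omega=-E,\qquad E=\sqrt{Z^2\xi^2+\Delta^2},\qquad \xi=\epsilon-6t,$$

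with velocity renormalization $0<Z\le1$. The two saddle points have $\xi=\mp2t$ and $\nu=\xi+E$. Applied to them, Eq. (1) returns

$$\Delta_0^2=E^2-\xi^2=\Delta^2-4(1-Z^2)t^2 .\tag{19}$$

For $Z=0.9$ and $\Delta=t$, the inferred gap is $0.49t$, and for $\Delta<0.87t$ it is imaginary. By contrast, $\nu=\xi+E$ is strictly increasing in $\xi$, so $\sigma=0$ and Eq. (17) returns $\Delta$ exactly.

No analysis of $k_z$-integrated data can be exact in general, as the following construction shows. Consider a $T=0$ spectrum whose edge $\omega=-E(\mathbf k)$ is differentiable at a global minimum $\mathbf k_0$ of $E$. Assume that $\sin k_{0i}\ne0$ for all $i$, as holds inside the line $\Gamma$–R. Assume also that, near $\mathbf k_0$, the spectrum has a continuous positive background in a strip $-\Delta-b<\omega<-E(\mathbf k)$ with $b>0$.

Choose $\mathbf v_i=\pm\hat{\mathbf x}_i$ with $\mathbf v_i\cdot\nabla\epsilon(\mathbf k_0)<0$, and let $\lambda$ be the smallest modulus of these three numbers. Let $T_i$ translate $\mathbf k$ by $h\mathbf v_i$, and let $T_\nu$ translate $\nu$ by $\lambda h$. Take a narrow nonnegative bump $B(\mathbf k,\nu)$ centered at $\mathbf k_0$ and $\omega=-\Delta+\lambda h/2$. For any integer $L\ge0$, form

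$$G=(1-T_x)(1-T_y)(1-T_z)(1-T_\nu)^{L+1}B .\tag{20}$$

The factor $1-T_i$ makes the integral of $G$ along axis $i$ vanish. The last factor makes its frequency moments up to order $L$ vanish at every $\mathbf k$.

Every translated bump in Eq. (20) is centered at $\omega\le-\Delta-\lambda h/2+O(h^2)$, within $O(h)$ of the original. The edge there lies at $-\Delta-o(h)$. For small $h$, all translated bumps therefore sit inside the positive background, and only the original, positive bump lies in the gap.

Now sum $G$ over the cubic group and add a small positive multiple of the sum to $I$. The result is nonnegative and cubic symmetric. It has the same $k_z$-integrated spectra as $I$, hence the same vHSs in them, and the same occupied frequency moments through order $L$. Yet its gap is at most $\Delta-\lambda h/2$.

We do not claim that both spectra arise from Hubbard states. The construction shows that these data, even together with positivity, symmetry and finitely many moment sum rules, do not determine the gap. Equation (8) distinguishes the two spectra.

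### C. Face-diagonal spectra without a kick

The signal $J_0$ alone gives two further exact results.

First, Eq. (12) has $r=0$ at $K=\pi$, so the band energy is constant along these lines of sight. For an arbitrary self-energy,

$$J_0(k_x,\pi,\nu)=\frac{\bar A(\omega)f(\omega)}{2\pi},\qquad\omega=c-\mu-\nu,\tag{21}$$

where $\bar A$ is the average of $A$ along the line. These lines cover the band energies $4t\le c\le8t$ between the two saddle points.

At half filling, $\mu=6t+U/2$, and the line with $k_x=\pi/2$ lies on the noninteracting Fermi surface. Particle-hole symmetry gives $A(\mathbf k,\omega)=A((\pi,\pi,\pi)-\mathbf k,-\omega)$ and maps this line onto itself. Thus $\bar A$ is even, and symmetrization [17] removes the Fermi function:

$$\frac{\bar A(\omega)}{2\pi}=J_0\Big(\frac\pi2,\pi,\frac{|U|}2-\omega\Big)+J_0\Big(\frac\pi2,\pi,\frac{|U|}2+\omega\Big).\tag{22}$$

One point of the folded image thus gives the exact spectral function averaged along a Fermi-surface line, without knowledge of $T$.

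Second, suppose the self-energy depends on $\mathbf k$ only through $\epsilon_{\mathbf k}$. This includes the broadened model of Ref. [7], for any values of its two broadening parameters, and single-site dynamical mean-field theory. Then $I=F(\epsilon_{\mathbf k})$ at each $\nu$. Writing $J_0$ as a function of $c$ and $r$, Eqs. (6) and (12) give

$$J_0(c,r)=\frac1\pi\int_0^r ds\,\frac{F(c+s)+F(c-s)}{\sqrt{r^2-s^2}} .$$

Multiply by $r/\sqrt{R^2-r^2}$ and integrate over $0<r<R$, using

$$\int_s^R \frac{r\,dr}{\sqrt{(R^2-r^2)(r^2-s^2)}}=\frac\pi2 .$$

Differentiating in $R$ then yields the Abel inversion

$$F(c+R)+F(c-R)=2\frac{d}{dR}\int_0^R\frac{r\,J_0(c,r)\,dr}{\sqrt{R^2-r^2}},\qquad0\le R\le4t.\tag{23}$$

On $[4t,8t]$ we already know $F(c)=J_0(c,0)$. Equation (23) with $c=4t$ then gives $F$ on $[0,4t]$, and with $c=8t$ it gives $F$ on $[8t,12t]$. In this class, the entire occupied spectral function follows from the unkicked images, at any filling and however strongly the vHSs are smeared.

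### D. Extraction protocol for $\Delta$ and $\mu$

The reconstructions give the distribution of the removal energy $\epsilon_{\mathbf k}-\nu$, and $\mu$ only sets its origin. At half filling $\mu$ is known. At other fillings and known $T>0$, it follows from detailed balance, which has been used similarly for impurity spectra [18].

Since $fe^{\beta\omega}=1-f$ and $\int A\,d\omega=2\pi$, we have

$$\int d\nu\,I(\mathbf k,\nu)\,e^{\beta(\epsilon_{\mathbf k}-\mu-\nu)}=1-n_{\mathbf k},\qquad n_{\mathbf k}=\int d\nu\,I(\mathbf k,\nu).$$

Multiply by $e^{-\beta e_z}$, integrate over the zone, and use cubic symmetry to replace $e_z$ by $e_x$ on the right. This gives

$$e^{\beta\mu}=\frac{\int d^3k\,d\nu\ I(\mathbf k,\nu)\,e^{\beta(e_x+e_y-\nu)}}{\int d^3k\ (1-n_{\mathbf k})\,e^{-\beta e_x}} .\tag{24}$$

Both integrals need only $k_z$-integrated data. The result is the physical chemical potential, with all self-energy shifts included. Equation (24) relies on the thermally excited part of the spectrum. When that part is too weak to detect, $\mu$ must come from another measurement, such as the equation of state or the injection spectrum.

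The gap is then obtained in one of three ways:

1. With a camera along a lattice axis, use Eq. (15). Equation (18) encloses the gap edge, and Eq. (16) applies if the data have the BCS form.
2. With a camera along a face diagonal, use Eq. (21) or (22) for an arbitrary self-energy, or Eq. (23) if it depends on $\mathbf k$ only through $\epsilon_{\mathbf k}$.
3. With the kick added, average the score (10). This gives $W$, and hence $\Delta_\eta$, with the errors (13) and (14) and no assumption on the self-energy.

## IV. Conclusion

A variable kick before band mapping makes line-of-sight-integrated rf spectra exactly invertible. The occupied spectral function and pairing gap of the 3D attractive Hubbard model can thus be measured with one fixed camera, with error bounds that do not depend on the interaction. For $k_z$-integrated data, the vHS relations extend to every detuning and can be replaced by rigorous bounds. Those relations are not independent of the many-body framework, and such data cannot in general fix the gap.

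Our results assume linear response, a homogeneous gas and a noninteracting final state in the lowest band. We have not simulated the protocol. Its practical resolution will be set by the sharpness of the band-mapping edge, the imaging and rf resolution, and the number of detected atoms. Because no self-energy enters Eq. (8), the reconstructed spectra can test $T$-matrix and dynamical mean-field theories on equal terms.
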